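\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\date{}

\begin{document}

\begin{center}
{\Large\bf Twistor functions and absence of Killing vectors\\[1mm]
for exponential heavenly metrics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}\\
We give a short proof of the theorem of Malykh, Nutku and Sheftel that their
heavenly metrics, built from finite sums of exponentials with four independent
exponents, have no Killing vectors. We show that their four families are cases
of a single metric, whose coordinates are the coefficients of a cubic twistor
function. These coordinates are exponential polynomials along any Killing flow.
This forces the Killing vector to be a translation, and hence to vanish.

\section{Introduction}

Pleba\~nski's heavenly equations \cite{pleb} describe anti-self-dual Ricci-flat
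metrics in four dimensions by a single potential. Most of their explicit
solutions come from symmetry reduction, so that the metrics have Killing
vectors. Metrics without this property are of interest because the Ricci-flat
metrics on $K3$ are among them.

Malykh, Nutku and Sheftel \cite{mns} used partner symmetries and Legendre
transformations to obtain four families of solutions, two for the hyperbolic
complex Monge-Amp\`ere equation and two for the second heavenly equation. Each
potential is a sum of exponentials of linear forms. Their main result,
theorems 2 and 3 of \cite{mns}, states that the metric has no Killing vectors if
four of these forms are linearly independent.

The argument in \cite{mns} integrates the Killing equations separately for the
two types of metric, and arrives at first-order equations containing several
unknown functions. After a Legendre transformation, these equations are said to
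be impossible to satisfy because the potentials contain no arbitrary functions.
This last step is not proved there. Related non-invariant solutions were
studied in \cite{lift,step}, and \cite{lift} refers back to the same argument
for the absence of Killing vectors. We know of no other proof of the theorem.

Here we treat all four families at once, without integrating the Killing
equations or computing curvature. The idea is that a Killing vector acts on a
finite-dimensional space of functions which contains the linear coordinates.
Along its flow, each exponent in the potential is then an exponential
polynomial, and its exponential is a quotient of two exponential polynomials.
This is possible only if the exponent grows at a constant rate.

The geometric ingredients are known. Metrics with a polynomial twistor function
come from the generalized Legendre transform \cite{lr,ir}. The work closest to
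ours is that of Dunajski and Mason \cite{dm}, who describe these metrics, their
self-dual two-forms and the lift of symmetries to twistor space. Finite
dimensionality of spaces of twistor functions is also standard, see for example
\cite{verb}. We prove the few facts of this kind that we need.

In section \ref{sec-form} we bring the four families to a common form. In
section \ref{sec-twistor} we introduce the cubic twistor functions, and in
section \ref{sec-killing} we prove the theorem. All sums are finite, as in the
argument of \cite{mns}. In section \ref{sec-concl} we show that the statement
can fail for convergent infinite series.

\section{Exponential solutions and a common form of the metrics}
\label{sec-form}

Let $x_0,\dots,x_3$ be complex coordinates and put
\[ Q(\lambda)=x_0+x_1\lambda+x_2\lambda^2+x_3\lambda^3 . \]
Take finitely many distinct non-zero linear forms $\Phi_j=\rho_jQ(\lambda_j)$,
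with constant $\rho_j,\lambda_j$, and non-zero constants $c_j$. Define
\begin{gather*}
m_k=\sum_j c_j\lambda_j^k\,e^{\Phi_j},\qquad \Delta=m_0m_2-m_1^2,\\
U=m_0\,dx_0+m_1\,dx_1,\qquad V=m_1\,dx_2+m_2\,dx_3 .
\end{gather*}
Where $m_1\Delta\ne0$ we consider the metric
\begin{equation}
g=\frac1\Delta\Bigl[m_0U^2+m_2V^2+\frac{m_0m_2+m_1^2}{m_1}\,UV\Bigr]
-\frac{\Delta}{m_1}\,dx_0dx_3 .
\label{g}
\end{equation}
Its expanded form (compare \cite[section 3.2]{dm}) is
\begin{align}
\Delta\, g={}&m_0U^2+m_2V^2+(3m_0m_1m_2-m_1^3)\,dx_0dx_3\nonumber\\
&+(m_0m_2+m_1^2)(m_0\,dx_0dx_2+m_1\,dx_1dx_2+m_2\,dx_1dx_3).
\label{gexp}
\end{align}
Write $g=\sum g_{kl}\,dx_kdx_l$ with $g_{kl}=g_{lk}$. Then
$2g_{02}=m_0(m_0m_2+m_1^2)/\Delta$ and $g_{11}=m_0m_1^2/\Delta$, so that
\begin{equation}
m_0=2(g_{02}-g_{11}).
\label{m0}
\end{equation}

We now check that the metrics of \cite{mns} have the form (\ref{g}). In each
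potential we collect terms with equal exponents and omit zero and constant
terms.

\subsection{Hyperbolic complex Monge-Amp\`ere equation}

The first two families have the potential
\begin{equation}
v=\sum_{j=1}^nC_je^{\Phi_j},\qquad
\Phi_j=\alpha_jp+\bar\alpha_j\bar p+\beta_jz+\bar\beta_j\bar z ,
\label{v}
\end{equation}
with real $C_j$. For complex constants $a\neq0$, $b$, $\nu$, the parameters
satisfy either
\begin{equation}
|\alpha_j|^2=a\alpha_j+\bar a\bar\alpha_j,\qquad
\beta_j=i\,\frac{\alpha_j^2-(\bar a+i\bar b)\alpha_j}{\bar a}
\label{famA}
\end{equation}
or
\begin{equation}
\beta_j=\Bigl(\nu+i-i\,\frac{\alpha_j}{\bar\alpha_j}\Bigr)\alpha_j .
\label{famB}
\end{equation}
With $\omega=v_{p\bar p}\,dp+v_{\bar pz}\,dz$, the metric is
\begin{equation}
ds^2=\frac{v_{pp}\,\omega^2+v_{\bar p\bar p}\,\bar\omega^2
+(v_{pp}v_{\bar p\bar p}+v_{p\bar p}^2)\,\omega\bar\omega/v_{p\bar p}}
{v_{pp}v_{\bar p\bar p}-v_{p\bar p}^2}
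-\frac{v_{pp}v_{\bar p\bar p}-v_{p\bar p}^2}{v_{p\bar p}}\,dz\,d\bar z .
\label{metr1}
\end{equation}

Put $\lambda_j=\alpha_j/\bar\alpha_j$. The first equation in (\ref{famA}) reads
$\alpha_j=a\lambda_j+\bar a$. Hence in both families
$\beta_j=(\sigma+\tau\lambda_j)\alpha_j$ with $|\tau|=1$, where
$(\sigma,\tau)=(\bar b/\bar a,\,ia/\bar a)$ for (\ref{famA}) and
$(\sigma,\tau)=(\nu+i,\,-i)$ for (\ref{famB}). Set
\[ x_0=\bar\tau\bar z,\quad x_1=\bar p+\bar\sigma\bar z,\quad
x_2=p+\sigma z,\quad x_3=\tau z,\qquad c_j=C_j\bar\alpha_j^2 . \]
Then $\Phi_j=(\bar\alpha_j/\lambda_j)\,Q(\lambda_j)$ and
\[ (v_{\bar p\bar p},v_{p\bar p},v_{pp})=(m_0,m_1,m_2),\quad
\bar\omega=U,\quad\omega=V,\quad dz\,d\bar z=dx_0dx_3 . \]
So (\ref{metr1}) is a real section of (\ref{g}). A Killing vector of a
real-analytic metric is analytic, being a Jacobi field along the geodesics
through a point. It therefore extends locally to a holomorphic Killing vector
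of (\ref{g}).

\subsection{Second heavenly equation}

The other two families have the potential
\begin{equation}
u=\sum_{j=1}^nC_je^{\Phi_j},\qquad
\Phi_j=\alpha_jt+\beta_jr+\gamma_jx+\delta_jz ,
\label{u}
\end{equation}
with complex $C_j$ and
\begin{equation}
\alpha_j=\frac{\beta_j^2}{\gamma_j-\varepsilon\beta_j},\qquad
\delta_j=-\frac{\gamma_j^2}{\beta_j},
\label{famC}
\end{equation}
where $\varepsilon=1$ for one family and $\varepsilon=0$ for the other. The
metric is
\begin{equation}
ds^2=\frac{[u_{tt}\,du_t+(u_{tt}u_{rx}-u_{tr}u_{tx})\,dz]^2}
{u_{tt}(u_{tt}u_{rr}-u_{tr}^2)}
-\frac{u_{tt}u_{xx}-u_{tx}^2}{u_{tt}}\,dz^2-du_t\,dx-du_r\,dz .
\label{metr2}
\end{equation}

Put $\lambda_j=\beta_j/\alpha_j$, so that
$\gamma_j=\alpha_j\lambda_j(\lambda_j+\varepsilon)$ and
$\delta_j=-\alpha_j\lambda_j(\lambda_j+\varepsilon)^2$. Set
\[ x_0=t,\quad x_1=r+\varepsilon x-\varepsilon^2z,\quad
x_2=x-2\varepsilon z,\quad x_3=-z,\qquad c_j=C_j\alpha_j^2 . \]
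Then $\Phi_j=\alpha_jQ(\lambda_j)$, $(u_{tt},u_{tr},u_{rr})=(m_0,m_1,m_2)$ and
\begin{gather*}
du_t=\sum_{k=0}^3m_k\,dx_k,\qquad du_r=\sum_{k=0}^3m_{k+1}\,dx_k,\\
u_{tx}=m_2+\varepsilon m_1,\quad u_{rx}=m_3+\varepsilon m_2,\quad
u_{xx}=m_4+2\varepsilon m_3+\varepsilon^2m_2 .
\end{gather*}
With $\eta=U+m_2\,dx_2$, the square bracket in (\ref{metr2}) equals
$m_0\eta+(m_1m_2-\varepsilon\Delta)\,dx_3$. On substitution all terms containing
$\varepsilon$, $m_3$ or $m_4$ cancel, and we are left with
\[ ds^2=\frac{(m_0\eta+m_1m_2\,dx_3)^2}{m_0\Delta}+\frac{m_2^2}{m_0}\,dx_3^2
-\eta\,dx_2+(m_1\,dx_0+m_2\,dx_1)\,dx_3 . \]
Multiplying by $\Delta$ and expanding gives (\ref{gexp}).

\section{Self-dual two-forms and cubic twistor functions}
\label{sec-twistor}

From now on functions are holomorphic germs at a point where $m_1\Delta\ne0$.
The differential $d$ treats $\lambda$ as a constant, and a prime denotes
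$\partial/\partial\lambda$.

The metric (\ref{g}) equals $e_1e_4-e_2e_3$, where
\[ e_1=dx_0,\quad e_2=-\frac{m_1U+m_2V}{\Delta},\quad
e_3=\frac{m_0U+m_1V}{m_1},\quad e_4=-\frac{\Delta}{m_1}\,dx_3 . \]
These forms are a co-frame, since
$e_1\wedge e_3\wedge e_2\wedge e_4=\Delta\,dx_0\wedge\dots\wedge dx_3$.
Consider the two-form
\begin{equation}
\Omega(\lambda)=\sum_jc_je^{\Phi_j}\,
\frac{dQ(\lambda_j)\wedge dQ(\lambda)}{\lambda-\lambda_j}.
\label{Om}
\end{equation}
Because $\Phi_j$ is a multiple of $Q(\lambda_j)$, we see at once that
\begin{equation}
d\Omega=0,\qquad dQ\wedge\Omega=0 .
\label{closed}
\end{equation}
Carrying out the division in (\ref{Om}) gives
\begin{align}
\Omega&=dx_0\wedge(m_0\,dx_1+V)
+\lambda\,\frac{U\wedge V-\Delta\,dx_0\wedge dx_3}{m_1}
+\lambda^2(U+m_2\,dx_2)\wedge dx_3\nonumber\\
&=\theta_1\wedge\theta_2,\qquad
\theta_1=e_1+\lambda e_2,\quad\theta_2=e_3+\lambda e_4 .
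\label{factor}
\end{align}

Let $\mathcal T$ be the space of polynomials $H(\lambda)$ of degree at most
three, with functions as coefficients, such that $dH\wedge\Omega=0$. These are
the {\it cubic twistor functions}. By (\ref{closed}), $Q\in\mathcal T$.

The space $\mathcal T$ is finite-dimensional. To see this, take affine
coordinates $y_1,\dots,y_4$ centred at the base point, with $e_k=dy_k$ at that
point. Let $h(\lambda;y)$ be the lowest non-zero homogeneous part of the Taylor
series in $y$ of some $H\in\mathcal T$, and let $N$ be its degree. The lowest
part of $dH\wedge\Omega=0$ is
\[ dh\wedge d(y_1+\lambda y_2)\wedge d(y_3+\lambda y_4)=0 . \]
Hence $h=f(\lambda;\,y_1+\lambda y_2,\,y_3+\lambda y_4)$, where
$f(\lambda;y_1,y_3)=h(\lambda;y_1,0,y_3,0)$ is a non-zero polynomial. It follows
that
\[ h(\lambda;0,y_2,0,y_4)=\lambda^Nf(\lambda;y_2,y_4). \]
The left-hand side has degree at most three in $\lambda$, so $N\le3$. An element
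of $\mathcal T$ is therefore determined by its Taylor polynomial of order three.

\section{Non-existence of Killing vectors}
\label{sec-killing}

Suppose that $K$ is a non-zero local Killing vector of (\ref{g}). We choose the
base point so that $K$ does not vanish there.

\subsection{Action of a Killing vector on the coordinates}

The metric is the determinant of the matrix
$e=\left(\begin{smallmatrix}e_1&e_2\\ e_3&e_4\end{smallmatrix}\right)$.
Since $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, we have
$\mathcal L_Ke=Se+eT$ with traceless matrices of functions $S$ and $T$. Apply
this to the column $(1,\lambda)^{\rm t}$ and use (\ref{factor}). The matrix $S$
drops out, and we obtain
\begin{equation}
\mathcal L_K\Omega=q'\Omega-q\,\Omega',\qquad
q=T_{12}\lambda^2+2T_{11}\lambda-T_{21}.
\label{rot}
\end{equation}

The coefficients of $q$ are constant. Indeed, $d\Omega=0$ and (\ref{rot}) give
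\begin{equation}
dq'\wedge\Omega=dq\wedge\Omega',\qquad
\Omega'=e_2\wedge\theta_2+\theta_1\wedge e_4 .
\label{dq}
\end{equation}
Wedging with $\theta_1$ and $\theta_2$ gives
$dq\wedge\Omega\wedge e_2=dq\wedge\Omega\wedge e_4=0$, so $dq\wedge\Omega=0$.
The $\lambda$-derivative of this equation, together with (\ref{dq}), yields
$dq\wedge\Omega'=0$. As $\Omega'$ is non-degenerate, $dq=0$.

Consequently the derivation $\mathcal L_K+q\,\partial_\lambda$ commutes with
$d$, and by (\ref{rot}) it sends $\Omega$ to $q'\Omega$. Applying it to
$dH\wedge\Omega=0$, we find that
\begin{equation}
H\in\mathcal T\quad\Longrightarrow\quad
KH+qH'-\tfrac32\,q'H\in\mathcal T ,
\label{action}
\end{equation}
where the last term is included to cancel the coefficient of $\lambda^4$.

Let $W$ be the linear span of all coefficients of all elements of $\mathcal T$.
It is finite-dimensional and contains $x_0,\dots,x_3$. Since $q$ has constant
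coefficients, (\ref{action}) shows that $KW\subset W$. If $\chi$ is the
characteristic polynomial of $K$ on $W$, then
\begin{equation}
\chi(K)\,x_k=0,\qquad k=0,\dots,3 .
\label{ode}
\end{equation}

\subsection{Exponentials along the flow}

Choose local coordinates $(s,\xi)=(s,\xi_1,\xi_2,\xi_3)$ in which
$K=\partial_s$. Let $\mathcal R$ be the ring of finite sums
\[ \sum_\kappa f_\kappa(s,\xi)\,e^{\kappa s}, \]
where the $\kappa$ are complex constants and each $f_\kappa$ is a polynomial in
$s$ with coefficients holomorphic in $\xi$. Such a representation is unique.
Let $\mathcal F$ be the field of quotients of $\mathcal R$.

Equation (\ref{ode}) is an ordinary differential equation in $s$ with constant
coefficients. So the $x_k$, and with them all $\Phi_j$, belong to $\mathcal R$.

We claim that all $e^{\Phi_j}$ belong to $\mathcal F$. The Jacobian matrix of
the $x_k$ with respect to $(s,\xi)$ and its inverse have entries in
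$\mathcal F$. Hence $\mathcal F$ is closed under each $\partial/\partial x_k$.
The components of $g$ in the coordinates $(s,\xi)$ do not depend on $s$, so
they lie in $\mathcal R$. Therefore $g_{kl}\in\mathcal F$, and
$m_0\in\mathcal F$ by (\ref{m0}). Now take a vector field $D$, constant in the
coordinates $x_k$, for which the numbers $D\Phi_j$ are distinct. Then
$\prod_{l\ne j}(D-D\Phi_l)\,m_0$ is a non-zero constant multiple of
$e^{\Phi_j}$, which proves the claim.

Fix $j$, put $\Phi=\Phi_j$ and write $e^\Phi=F/G$ with non-zero
$F,G\in\mathcal R$. Then
\begin{equation}
FG\,\Phi_s=F_sG-FG_s .
\label{log}
\end{equation}
We compare extreme exponents, as in Ritt's theory of exponential sums
\cite{ritt}. Order the complex numbers $\kappa$ lexicographically, by real and
then imaginary part. Under multiplication in $\mathcal R$ the largest exponents
add, and so do the smallest. Every exponent on the right of (\ref{log}) lies
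between the smallest and the largest exponent of $FG$. Hence $\Phi_s$ has no
positive and no negative exponent, that is, it is a polynomial in $s$.

Let $fe^{\kappa s}$ and $he^{\mu s}$ be the terms of $F$ and $G$ with the
largest exponents. The coefficient of $e^{(\kappa+\mu)s}$ in (\ref{log}) gives
\[ fh\,(\Phi_s-\kappa+\mu)=f_sh-fh_s . \]
The right-hand side has smaller degree in $s$ than $fh$. Therefore
$\Phi_s=\kappa-\mu$, and {\it every $K\Phi_j$ is a constant}.

Assume now that four of the $\Phi_j$ are linearly independent. Then $K$ has
constant components in the coordinates $x_k$, so the Killing equation says
$Kg_{kl}=0$. By (\ref{m0}),
\[ 0=Km_0=\sum_jc_j\,(K\Phi_j)\,e^{\Phi_j}. \]
Distinct exponentials are linearly independent, so all $K\Phi_j$ vanish. Hence
$K=0$, a contradiction. Conversely, if no four of the $\Phi_j$ are independent,
some translation annihilates all of them and preserves $g$. We arrive at the
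following criterion.

\begin{theorem}
The metric (\ref{g}) has a non-zero local Killing vector if and only if the
linear forms $\Phi_j$ span a space of dimension less than four.
\end{theorem}

The hypotheses in \cite{mns} are $n\ge4$, the condition
$\alpha_1\alpha_2\alpha_3\alpha_4\ne0$ for (\ref{v}) or
$\beta_1\beta_2\beta_3\beta_4\ne0$ for (\ref{u}), and the non-vanishing of a
determinant. Up to a non-zero factor this is the Vandermonde determinant of
$\lambda_1,\dots,\lambda_4$. So the hypotheses say exactly that
$\Phi_1,\dots,\Phi_4$ are linearly independent. It is of course understood that
these four exponentials actually occur in the potential. By section
\ref{sec-form} we obtain theorems 2 and 3 of \cite{mns}.

\begin{theorem}
Let $v$ be given by (\ref{v}) with (\ref{famA}) or (\ref{famB}), or let $u$ be
given by (\ref{u}) with (\ref{famC}), where $4\le n<\infty$ and the exponents
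are distinct. Suppose that $\Phi_1,\dots,\Phi_4$ are linearly independent and
$C_1C_2C_3C_4\ne0$. Then the corresponding metric (\ref{metr1}) or
(\ref{metr2}) has no non-zero Killing vector on any open subset of its domain.
\end{theorem}

\section{Conclusions and discussion}
\label{sec-concl}

The proof rests on two properties of the metric: its coordinates are the
coefficients of a twistor function, and the sum $m_0$ can be read off from its
components. It needs no genericity assumption beyond the independence of four
exponents, and it applies equally to Killing vectors which rotate the self-dual
two-forms and to those which preserve them.

It is remarked in \cite{mns} that the sum (\ref{v}) may also be infinite, with
no condition on its convergence. For $n=\infty$ the conclusion of theorem 2 is
false, even if the series converges locally uniformly on $\mathbb C^4$. For a
counterexample take independent $\Phi_1,\dots,\Phi_4$ in the family
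(\ref{famB}) and put $\psi=\Phi_4$. Every positive multiple of $\psi$ is again
an exponent of this family. We construct a series in such exponentials which
starts with $R_0=e^\psi$ and has sum zero.

Given the partial sum $R_{k-1}$, append the terms of
$-e^{\epsilon_l\psi}R_{k-1}/M$ for $l=1,\dots,M$ in turn, and call the new
partial sum $R_k$. Here $M$ is so large that the moduli of the terms of
$R_{k-1}/M$ add up to less than $2^{-k}$ on the disc $|\psi|\le k$. The numbers
$\epsilon_l>0$ are then chosen so that no exponent is repeated and
$|e^{\epsilon_l\psi}-1|\,(1+|R_{k-1}|)<2^{-k}$ on this disc. There
$|R_k|<2^{-k}$, and all intermediate partial sums are bounded by
$|R_{k-1}|+3\cdot2^{-k}$. So the series converges locally uniformly to zero.

Adding $e^{\Phi_1}+e^{\Phi_2}+e^{\Phi_3}$ gives a series which satisfies all the
other hypotheses of theorem 2, but whose sum is invariant under a translation.
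Its metric is defined on a dense open set, since neither $m_1$ nor
$\Delta=\sum_{j<l\le3}c_jc_l(\lambda_j-\lambda_l)^2e^{\Phi_j+\Phi_l}$ vanishes
identically. An extension of the theorem to infinite series would therefore
need an additional hypothesis. We do not decide here whether absolute
convergence is sufficient for (\ref{v}).

\end{document}
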